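\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Generic wellposedness of the Navier-Stokes-Maxwell system]
{Generic global wellposedness of the three-dimensional Navier-Stokes-Maxwell system in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible Navier-Stokes-Maxwell system with Ohm's law on $\R^3$, with an applied current in the Chemin-Lerner space $\tilde L^1_tL^2_x$. For a dense $G_\delta$ set of finite energy data and currents, with no restriction on their size, we prove that there is a global Leray solution, which is unique, stable, and satisfies the energy equality. Moreover, an arbitrarily small change of the current produces a global Leray solution from every finite energy datum, and a global regular solution from every regular datum. No body force acts on the fluid. The main step is to show that a rigid drag of arbitrarily small mass, placed by a fixed point argument, keeps the velocity regular. The case where the current is exactly zero is not settled.
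\end{abstract}
\maketitle

\section{Introduction}

This paper deals with large solutions of the Navier-Stokes-Maxwell system
\begin{equation}\label{NSM}
\left\{
\begin{array}{rcl}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p&=&j\times B\\
\partial_tE-\curl B&=&-j-J\\
\partial_tB+\curl E&=&0\\
\div v=\div B&=&0\\
E+v\times B&=&j
\end{array}
\right.
\end{equation}
on $\R^+\times\R^3$, with initial data
$$
(v,E,B)_{|t=0}=\Gamma^0=(v^0,E^0,B^0).
$$
The unknowns are the velocity $v$ and the pressure $p$ of a conducting fluid, the electric field $E$ and the magnetic field $B$. The conduction current $j$ is determined by Ohm's law, while $J$ is a given applied current. The fluid feels $J$ only through the Lorentz force $j\times B$. The physical constants play no role below and have been set to $1$.

Write $\Gamma=(v,E,B)$ and $\cE=\frac12\|\Gamma\|_{L^2}^2$. Smooth solutions satisfy, with an equality sign,
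\begin{equation}\label{energy}
\cE(t)+\int_0^t\big(\|\nabla v\|_{L^2}^2+\|j\|_{L^2}^2\big)\,ds\le\cE(0)-\int_0^t\langle J,E\rangle\,ds .
\end{equation}
The central question about \eqref{NSM}, raised for instance in \cite{GIM,AG}, is whether it can be solved globally in the class defined by \eqref{energy}, as Leray \cite{Leray} did for the Navier-Stokes equations. The energy gives no compactness for $B$, so one cannot pass to the limit in $j\times B$. Uniqueness meets a second obstacle, since \eqref{NSM} contains the three-dimensional Navier-Stokes equations.

In the plane, Masmoudi \cite{Masmoudi} obtained global solutions for data of any size in $L^2\times H^s\times H^s$, $s>0$. The global results available in dimension three, all stated for $J=0$, rest on smallness or on symmetry. Ibrahim and Keraani \cite{IK} treated small data in $\dot B^{1/2}_{2,1}\times(\dot H^{1/2})^2$. Germain, Ibrahim and Masmoudi \cite{GIM} proved local wellposedness in $(\dot H^{1/2})^3$, and global wellposedness for small data in that space; see \cite{HIS} for recent work on decay. Ars\'enio and Gallagher \cite{AG} constructed global weak solutions of finite energy when $(E^0,B^0)$ is small in $\dot H^s$, $\frac12\le s<\frac32$, the threshold being exponentially small in the energy. Axisymmetric solutions were obtained in \cite{AHH} for a large speed of light. In the negative direction, Yu \cite{Yu} showed that, when the velocity is prescribed, the Lorentz force is not weakly stable even for velocities that tend to zero in $L^2_tH^{3/2}_x$.

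Here we prove that both obstacles disappear for Baire generic data and currents in the energy class. We first specify the spaces and the notion of solution.

\begin{defi}
Let $\cX$ be the space of $(v,E,B)\in L^2(\R^3)$ with $\div v=\div B=0$. Let $P_N$ be the Fourier projection on $\{|\xi|\le N\}$, and set $\Delta_0=P_1$ and $\Delta_q=P_{2^q}-P_{2^{q-1}}$ for $q\ge1$. The space $\tilde L^r_TL^2$ of Chemin and Lerner \cite{CL} has the norm
$$
\|g\|_{\tilde L^r_TL^2}^2=\sum_{q\ge0}\|\Delta_qg\|_{L^r(0,T;L^2)}^2 .
$$
The space of currents is $\cJ=\tilde L^1_\infty L^2$. If $J\in\tilde L^1_TL^2$ and $E\in\tilde L^\infty_TL^2$, then $\int_0^t\langle J,E\rangle$ stands for $\sum_q\int_0^t\langle\Delta_qJ,\Delta_qE\rangle$.
\end{defi}

The space $\cJ$ is a separable Banach space. It contains $L^1(\R^+;L^2)$, and it is contained in $L^1(\R^+;H^{-s})$ for every $s>0$. Its norm controls both the energy that $J$ radiates and the work that it performs (Lemma \ref{maxwell}).

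\begin{defi}
Let $(\Gamma^0,J)\in\cX\times\cJ$. A Leray solution on $[0,T]$ is a distributional solution of \eqref{NSM} with initial data $\Gamma^0$ such that
$$
v\in C_w([0,T];L^2)\cap L^2(0,T;H^1),\quad (E,B)\in C([0,T];L^2),\quad j\in L^2(0,T;L^2),
$$
and such that \eqref{energy} holds for all $t\le T$. It is global if this is true for every $T$. We compare two solutions by means of
$$
d_T(\Gamma,\Gamma')=\sup_{t\le T}\|\Gamma(t)-\Gamma'(t)\|_{L^2}+\|\nabla(v-v')\|_{L^2(0,T;L^2)}+\|j-j'\|_{L^2(0,T;L^2)} .
$$
A datum is regular if it lies in $H^k$ for every $k$. A function of $(t,x)$ is regular if it is continuous in time with values in $H^k$ for every $k$.
\end{defi}

\begin{thm}\label{MAIN}
\begin{itemize}
\item[(i)] There is a dense $G_\delta$ subset $\cG$ of $\cX\times\cJ$ such that, for every $(\Gamma^0,J)\in\cG$, the system \eqref{NSM} has exactly one global Leray solution $\Gamma$. This solution belongs to $C(\R^+;L^2)$ and satisfies \eqref{energy} with equality. If $\Gamma_n$ are global Leray solutions whose data and currents converge to $(\Gamma^0,J)$, then $d_T(\Gamma_n,\Gamma)\to0$ for every $T$.

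Moreover, for every regular $\Gamma^0\in\cX$, the set of $J$ such that $(\Gamma^0,J)\in\cG$ is a dense $G_\delta$ subset of $\cJ$.
\item[(ii)] Let $\Gamma^0\in\cX$, $J^0\in\cJ$ and $\varepsilon>0$ be arbitrary. There is a current $J$ with $\|J-J^0\|_{\cJ}\le\varepsilon$ for which \eqref{NSM} has a global Leray solution with initial data $\Gamma^0$.

If $\Gamma^0$ is regular, one can choose $J\in\bigcap_kL^\infty_{\rm loc}(\R^+;H^k)$ so that this solution is regular for all time.
\end{itemize}
\end{thm}

By (i) and the Kuratowski-Ulam theorem, there are currents of arbitrarily small norm such that, with the current kept fixed, the Cauchy problem is globally wellposed for a dense $G_\delta$ set of data in $\cX$. We do not prove that $J=0$ is one of them, and the theorem does not settle the existence of Leray solutions without applied current. Nor do we know whether $\cJ$ can be replaced by $L^1(\R^+;L^2)$.

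When $E^0=B^0=0$ and $J^0=0$, the unperturbed problem is the Navier-Stokes system. Part (ii) therefore removes, by electromagnetic means alone, any singularity that this system may form. The closest earlier results are the generic solvability theorems of Fursikov \cite{Fursikov} and of Sohr and von Wahl \cite{SW}. There the Navier-Stokes equations have a strong solution for a dense set of body forces, but density is measured in norms that are too weak to bound the work of the force in terms of the energy. In Theorem \ref{MAIN} the perturbation is small at the level of the energy, and this is why density leads to wellposedness in the Leray class. For comparison, smooth body forces can produce Navier-Stokes singularities \cite{OpenAI,LR}, and for zero initial velocity such forces are dense in the $L^1_tL^2_x$ topology \cite{CCN}.

The proof rests on three ideas.

The first is that a drag force, roughly $-V(x-te_3)v$, keeps the fluid regular if the coefficient $V\ge0$ is well placed, however small $\int V$ may be. The theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} makes this plausible, since stopping the fluid on a ball of radius $r$ takes a mass $\int V\approx r$, but we do not use it. Instead we choose $V$ in the manner of an equilibrium measure in potential theory: it sits where a time integral of the velocity, computed for the flow that $V$ itself produces, is largest. The energy inequality then bounds the velocity in $L^\infty_xL^2_t$ in the moving frame. In that frame $V$ does not depend on time, so we can gain regularity in time with constants that ignore its roughness.

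The second idea is that the mean Lorentz force of a circularly polarized wave of high frequency is a drag of this kind, and that the energy of the wave is $\int V$. Lorentz forces that survive in a high frequency limit also appear in \cite{Yu}, as an obstruction to compactness.

The third idea keeps the electromagnetic field regular. On successive time intervals of length $h$, the applied current cancels the part of $j$ above a cut-off frequency. If the cut-offs increase fast enough, these corrections are almost orthogonal, and their total norm in $\cJ$ is $O(\sqrt h)$.

Section 2 fixes the notation. Section 3 states the linear estimates and two stability estimates. Theorem \ref{MAIN} is proved in Section 4, and the appendix contains the proofs left out of Section 3.

\section{Notations and functional spaces}

\begin{enumerate}
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the scalar product of $L^2(\R^3)$, and $L^r_TX=L^r(0,T;X)$. The Leray projection is denoted by $\cP$. The constant implicit in $\lesssim$ is absolute.
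\item We write $F=(E,B)$ and $\cA F=(\curl B,-\curl E)$. The operator $\cA$ generates a unitary group on each $H^k$, which commutes with $P_N$. Maxwell's equations read $\partial_tF=\cA F-(j+J,0)$.
\item $\cS_h$ is the space of divergence free fields $v\in C([0,h];H^1)\cap L^2_hH^2$ with $\partial_tv\in L^2_hL^2$. We always take $0<h\le1$.
\item $\rho\in C_c^\infty(\R^3)$ is a fixed even, nonnegative function of integral $1$, and $\rho_\eta=\eta^{-3}\rho(\cdot/\eta)$.
\item $e_3=(0,0,1)$ and $Q={\rm diag}(\frac12,\frac12,1)$. For $0\le V\in L^1\cap L^\infty(\R^3)$, the drag is
$$
D_V(v)(t,x)=V(x-te_3)\,Q\,\big(v(t,x)-e_3\big).
$$
\end{enumerate}
By Minkowski's inequality, $\|g\|_{\tilde L^1_TL^2}\le\|g\|_{L^1_TL^2}$. Functions with finitely many nonzero blocks are dense in $\cJ$, hence so is $C_c^\infty((0,\infty)\times\R^3)$.

We shall separate low and high frequencies in the time variable by a causal filter. For $\sigma>0$, let $k_\sigma(t)=\sigma^{-1}e^{-t/\sigma}\mathbf 1_{t>0}$. Given $g\in L^2(0,h;\R^n)$ and an initial value $c\in\R^n$, set
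\begin{equation}\label{filter}
g_\sigma(t)=e^{-t/\sigma}c+\int_0^tk_\sigma(t-s)g(s)\,ds,\qquad g^\sigma=g-g_\sigma .
\end{equation}
Thus $g_\sigma(0)=c$ and $g^\sigma=\sigma\partial_tg_\sigma$. For $g\in C([0,h];L^2(\R^3))$, we apply \eqref{filter} at almost every point $y$, with $c=g(0,y)$. The filter commutes with derivatives and convolutions in $y$, and with multiplication by functions of $y$.

\section{Linear and nonlinear estimates}

\begin{lemm}[Maxwell's equations]\label{maxwell}
If $F^0\in L^2$ and $g\in\tilde L^1_TL^2$, the problem $\partial_tF=\cA F-(g,0)$, $F(0)=F^0$, has a unique solution in $C([0,T];L^2)$. It satisfies
$$
\|F\|_{\tilde L^\infty_TL^2}\le\|F^0\|+\|g\|_{\tilde L^1_TL^2},\qquad
\tfrac12\|F(t)\|^2=\tfrac12\|F^0\|^2-\int_0^t\langle g,E\rangle .
$$
\end{lemm}
\begin{proof}
For each block $\Delta_qF$, both statements follow from Duhamel's formula and unitarity. One then sums over $q$; the series $\sum_q\Delta_qF$ converges in $L^2$ uniformly in time.
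\end{proof}

In particular, the right-hand side of \eqref{energy} makes sense for a Leray solution. The next three statements are proved in the appendix.

\begin{lemm}[Time filters]\label{filters}
For $g\in L^2(0,h;\R^n)$ and $c\in\R^n$, with norms taken on $(0,h)$,
\begin{gather}
\|g_\sigma\|_{L^2}\le\|g\|_{L^2}+|c|,\qquad \|g_\sigma\|_{L^\infty}\le\sigma^{-1/2}\|g\|_{L^2}+|c|,\label{f1}\\
\|g^\tau\|_{L^2}\le2\|g^\sigma\|_{L^2}\quad\hbox{if }\tau\le\sigma,\label{f2}\\
\|g_\sigma-g_{2\sigma}\|_{L^\infty}\le\tfrac12(2\sigma)^{-1/2}\|g^{2\sigma}\|_{L^2},\label{f3}\\
\int_0^1\|g_\sigma\|_{L^\infty}^2\,d\sigma\lesssim\|g\|_{L^2}^2+|c|^2 .\label{f4}
\end{gather}
\end{lemm}

Estimate \eqref{f4} is a form of the embedding $L^2(\R)\subset\dot B^{-1/2}_{\infty,2}$. It is an analogue in the time variable of the $L^2_tL^\infty_x$ bound for the heat flow used in \cite{GIM}.

\begin{lemm}[Stability, uniformly in the drag]\label{stab}
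For every $K\ge1$ there is a constant $C_K$ with the following property. Let $0\le V\in L^1\cap L^\infty$, let $M(t,x)$ be a bounded matrix field, and let $f,r\in L^2_hL^2$. Assume that $\bar v\in\cS_h$ solves
\begin{equation}\label{pert}
\partial_t\bar v+\bar v\cdot\nabla\bar v-\Delta\bar v+\nabla\bar p+D_V(\bar v)+M\bar v=f+r,
\end{equation}
and that
$$
\|\bar v\|_{L^{24}_hH^1}+\|M\|_{L^\infty}\le K,\qquad C_K\|r\|_{L^{12}_hH^{-3/4}}\le\tfrac12 .
$$
Then \eqref{pert} with $r$ replaced by $0$ has a solution $v\in\cS_h$ with $v(0)=\bar v(0)$, and
$$
\|v-\bar v\|_{L^\infty_hH^1}\le C_K\|r\|_{L^{12}_hH^{-3/4}} .
$$
\end{lemm}

It is essential that $C_K$ does not depend on $V$. The proof uses only the square root of the linear operator, as in Sohr's treatment of general domains \cite{Sohr}. The last estimate is a version of the weak-strong argument of Leray, Prodi and Serrin.

\begin{prop}[Weak-strong stability]\label{ws}
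Let $\Gamma$ be a regular solution on $[0,T]$ with current $J\in\cJ$. There is a constant $C=C(\Gamma,T)$ such that every Leray solution $\Gamma'$ on $[0,T]$ with current $J'\in\cJ$ satisfies
$$
d_T(\Gamma,\Gamma')\le C\big(\|\Gamma(0)-\Gamma'(0)\|+\|J-J'\|_{\cJ}\big).
$$
\end{prop}

\section{Proof of Theorem \ref{MAIN}}

In the first two subsections we fix a regular datum $\Gamma^0\in\cX$, a current $J^0\in C_c^\infty(\R\times\R^3)$, a frequency $N\ge1$ and a time $h\le1$.

\subsection{A drag of small mass}
We mollify the transport velocity as in \cite{Leray}, truncate the conduction current, and add a drag:
\begin{equation}\label{reg}
\left\{
\begin{array}{l}
\partial_tv+(\rho_\eta*v)\cdot\nabla v-\Delta v+\nabla p+D_V(v)=j\times B,\qquad\div v=0,\\
\partial_tF=\cA F-(P_Nj+J^0,0),\qquad j=E+v\times B .
\end{array}
\right.
\end{equation}

\begin{prop}\label{drag}
For every $m\in(0,1]$ there is a constant $K$ with the following property. For every $\eta\in(0,1)$ there are a continuous function $V\ge0$ vanishing at infinity, with $\int V\le m$, and a solution of \eqref{reg} on $[0,h]$ with data $\Gamma^0$, such that $v\in\cS_h$, $F$ is regular, and
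\begin{equation}\label{unif}
\|v\|_{L^{24}_hH^1}+\|F\|_{L^\infty_hH^2}\le K .
\end{equation}
\end{prop}

\begin{proof}
In this proof, $C$ denotes constants that depend only on $\Gamma^0$, $J^0$ and $N$, and $\iint$ is the integral over $(0,h)\times\R^3$.

\medskip
\noindent\underline{Step 1: a localized system.}
Fix $\chi\in C_c^\infty(\{|y|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. For $\ell\ge1$, let $\Omega$ be the closed ball of radius $2\ell$ centered at the origin. To a probability measure $\mu$ on $\Omega$ we associate
$$
V=m\,\rho_\eta*\mu .
$$
We work in the moving frame, with $u(t,y)=v(t,y+te_3)$, and we replace the first equation of \eqref{reg} by
\begin{equation}\label{loc}
\partial_tu+b\cdot\nabla u+\tfrac12(\div b)u-\Delta u+\nabla p+VQ(u-e_3)=f,
\end{equation}
where
$$
b=\chi(y/\ell)\,\rho_\eta*u,\qquad f(t,y)=\partial_3u(t,y)+(j\times B)(t,y+te_3).
$$
The operator $b\cdot\nabla+\frac12\div b$ is skew-symmetric.

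The map $u\mapsto b$ is bounded from $L^2$ to $W^{1,\infty}$, and $P_N$ is bounded from $L^2$ to every $H^k$. Picard iteration therefore gives a unique local solution with $u\in C_tL^2\cap L^2_tH^1$ and $F\in C_tH^2$. Since $\langle j\times B,v\rangle=\langle j,E\rangle-\|j\|^2$, it satisfies
$$
\frac{d\cE}{dt}+\|\nabla u\|^2+\|j\|^2+\int VQ(u-e_3)\cdot u=\langle(1-P_N)j-J^0,E\rangle .
$$
We have $Q(u-e_3)\cdot u\ge\frac14|u|^2-1$ and $\int V\le1$. Gronwall's lemma then bounds the energy and the dissipation by $C$. Next, Duhamel's formula bounds $F$ in every $H^k$. So the solution exists on $[0,h]$, and
\begin{equation}\label{basic}
\|u\|_{L^\infty_hL^2}^2+\|\nabla u\|_{L^2_hL^2}^2+\iint V|u|^2+\|F\|_{L^\infty_hH^2}+\|f\|_{L^2_hL^2}\le C .
\end{equation}
For fixed $\eta$, the norms $\|b\|_{L^\infty_hW^{1,\infty}}$ and $\|V\|_{L^\infty}$ are bounded independently of $\ell$ and $\mu$. By parabolic regularity, the same holds for the norm of $u$ in $\cS_h$. Since $\div u=0$, we have $|\div b|\le C\ell^{-1}\eta^{-3/2}$. From now on $\ell$ is so large that $|\div b|\le1$.

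If $\mu_n\to\mu$ weakly, then $V_n\to V$ in $L^2\cap L^\infty$. Estimating the difference of the two solutions, in $L^2$ for the velocity and in $H^2$ for the field, and applying Gronwall's lemma, we find that $u_n\to u$ in $C([0,h];L^2)$.

\medskip
\noindent\underline{Step 2: high frequencies in time.}
We claim that for every $\mu$ and every $\sigma\in(0,1]$,
\begin{equation}\label{key}
\|\nabla u^\sigma\|_{L^2_hL^2}^2+\frac12\iint V|u^\sigma|^2\le C\sigma+\frac\sigma2\iint|b|^2|\nabla u_\sigma|^2 .
\end{equation}
Test \eqref{loc} against the divergence free field $u^\sigma=\sigma\partial_tu_\sigma$. Because $V$ does not depend on $t$, we have
\begin{align*}
\langle\partial_tu,u^\sigma\rangle&=\frac1\sigma\|u^\sigma\|^2+\frac12\frac d{dt}\|u^\sigma\|^2,\\
\langle\nabla u,\nabla u^\sigma\rangle&=\|\nabla u^\sigma\|^2+\frac\sigma2\frac d{dt}\|\nabla u_\sigma\|^2,\\
\int VQ(u-e_3)\cdot u^\sigma&=\int VQu^\sigma\cdot u^\sigma+\frac\sigma2\frac d{dt}\int VQ(u_\sigma-e_3)\cdot(u_\sigma-e_3).
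\end{align*}
By skew-symmetry, the sum of these three quantities equals
\begin{multline*}
\big\langle f-\tfrac12(\div b)u_\sigma-b\cdot\nabla u_\sigma,\,u^\sigma\big\rangle\\
\le\frac1\sigma\|u^\sigma\|^2+\frac\sigma2\big\|f-\tfrac12(\div b)u_\sigma\big\|^2+\frac\sigma2\|b\cdot\nabla u_\sigma\|^2 .
\end{multline*}
Now integrate over $(0,h)$. The boundary terms at $t=h$ are nonnegative. At $t=0$ we have $u^\sigma=0$ and $u_\sigma=v^0$, so the boundary terms there are at most $\frac\sigma2\big(\|\nabla v^0\|^2+(1+\|v^0\|_{L^\infty})^2\big)$. Together with \eqref{basic}, \eqref{f1} and $Q\ge\frac12$, this proves \eqref{key}.

To estimate the last term of \eqref{key}, we introduce
$$
X(\sigma)=\Big(\int_{\R^3}\sup_{0<t<h}|\nabla u_\sigma(t,y)|^2\,dy\Big)^{1/2}.
$$
By \eqref{f1}, \eqref{f4} and \eqref{basic},
\begin{equation}\label{X}
X(1)+\int_0^1X(\sigma)^2\,d\sigma\le C .
\end{equation}

\medskip
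\noindent\underline{Step 3: choice of the measure.}
Let $\alpha,\tau\in(0,1)$ be two parameters, and set
$$
G_\mu=\rho_\eta*\int_0^h\big(\alpha|u|^2+|u^\tau|^2\big)\,dt ,
$$
where $u$ is the solution associated with $\mu$. The probability measures on $\Omega$ form a convex set, which is compact and metrizable for the weak topology. By Step 1, the map $\mu\mapsto G_\mu\in C(\Omega)$ is continuous on this set. Hence the correspondence
$$
\mu\longmapsto\Big\{\nu\hbox{ probability measure on }\Omega:\ \int G_\mu\,d\nu=\max_\Omega G_\mu\Big\}
$$
has a closed graph and nonempty convex values. By the Kakutani-Fan-Glicksberg theorem \cite{Fan,Glicksberg}, any such correspondence on a compact convex subset of a locally convex space has a fixed point. Let $\mu$ be a fixed point, and put $\gamma=\max_\Omega G_\mu$. Since $\rho$ is even,
\begin{equation}\label{equil}
m\gamma=m\int G_\mu\,d\mu=\iint V\big(\alpha|u|^2+|u^\tau|^2\big)\le C\alpha+\iint V|u^\tau|^2 .
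\end{equation}
On the other hand, $b$ vanishes outside $\Omega$, and Jensen's inequality gives
\begin{equation}\label{ray}
\int_0^h\big(\alpha|b(t,y)|^2+|b^\tau(t,y)|^2\big)\,dt\le\gamma\qquad\hbox{for all }y\in\R^3 .
\end{equation}

We bound $\gamma$ in two stages. First, \eqref{f1} and \eqref{basic} give $\iint V|u^\tau|^2\le C$. Hence $\gamma\le C/m$, and $\int_0^h|b|^2dt\le C/(m\alpha)$ at every point. Second, we insert this bound in \eqref{key} and use \eqref{f2}, which gives
$$
\iint V|u^\tau|^2\le4\iint V|u^\sigma|^2\le\frac C{m\alpha}\,\sigma\big(1+X(\sigma)^2\big)\qquad\hbox{for }\tau\le\sigma\le1 .
$$
Divide by $\sigma$ and integrate over $(\tau,1)$. By \eqref{X} and \eqref{equil},
$$
\gamma\le\frac{C\alpha}m+\frac C{m^2\alpha\log(1/\tau)} .
$$
Let $\delta=1/25$. We choose $\alpha$, and then $\tau$, so small that $\gamma\le\delta^2$. This choice does not depend on $\eta$ or $\ell$, and neither do the constants $C_1$ and $C_2$ below.

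\medskip
\noindent\underline{Step 4: the uniform bound.}
By \eqref{ray} and \eqref{f1}, we have $|b_\tau|\le(\alpha\tau)^{-1/2}+\|v^0\|_{L^\infty}$ and $\int_0^h|b^\tau|^2dt\le\delta^2$ everywhere. Using $|b|^2\le2|b_\tau|^2+2|b^\tau|^2$ in \eqref{key}, together with $\|\nabla u_\sigma\|_{L^2_hL^2}\le C$, we obtain
$$
\|\nabla u^\sigma\|_{L^2_hL^2}\le\sigma^{1/2}\,Y(\sigma),\qquad\hbox{where }Y(\sigma)=C_1+\delta X(\sigma).
$$
For $\sigma\le\frac12$, estimate \eqref{f3} then gives $X(\sigma)\le X(2\sigma)+\frac12Y(2\sigma)$. Therefore
$$
Y(\sigma)\le(1+\delta/2)\,Y(2\sigma)\le2^\delta\,Y(2\sigma).
$$
Iterating from $\sigma=1$, we find for $\sigma=2^{-n}$, $n\ge0$,
$$
\|\nabla u_\sigma\|_{L^\infty_hL^2}\le X(\sigma)\le C_22^{n\delta},\qquad\|\nabla u^\sigma\|_{L^2_hL^2}\le C_22^{n\delta}2^{-n/2}.
$$
By Chebyshev's inequality, the set of times at which $\|\nabla u(t)\|>2C_22^{n\delta}$ has measure at most $2^{-n}$. Since $24\delta<1$, it follows that $\|\nabla u\|_{L^{24}_hL^2}\lesssim C_2$. With \eqref{basic}, this proves \eqref{unif} for the localized system.

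\medskip
\noindent\underline{Step 5: removal of the localization.}
Keep $\eta$ fixed and let $\ell\to\infty$. Along a subsequence, the fixed points converge vaguely to a measure $\mu$ of mass at most $1$. The drag coefficients then converge locally uniformly to $V=m\rho_\eta*\mu$, which is continuous, vanishes at infinity, and satisfies $\int V\le m$. By Step 1, $v$ stays bounded in $\cS_h$, while $F$ and $\partial_tF$ stay bounded in every $L^\infty_hH^k$. A further subsequence converges weakly-$*$ in these spaces and strongly in $C([0,h];L^2_{\rm loc})$. The limit solves \eqref{reg}, and it satisfies \eqref{unif} by lower semicontinuity.
\end{proof}

\subsection{From the drag to an electromagnetic wave}

\begin{prop}\label{step}
For every $\kappa>0$, there are a regular field $R$ with $\|R\|_{L^1_hL^2}\le\kappa$ and a regular solution of \eqref{NSM} on $[0,h]$, with data $\Gamma^0$, whose applied current is
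\begin{equation}\label{Jstep}
J=J^0-(1-P_N)j+R .
\end{equation}
\end{prop}

\begin{proof}
\noindent\underline{Step 1: removal of the mollifier.}
Choose $m\le1$ with $8\sqrt m\le\kappa/4$. Denote by $V$ and $(\bar v,\bar E,\bar B,\bar j)$ the objects given by Proposition \ref{drag}. Then $\bar v$ solves \eqref{pert} with
$$
Mw=-(w\times\bar B)\times\bar B,\qquad f=\bar E\times\bar B,\qquad r=(\bar v-\rho_\eta*\bar v)\cdot\nabla\bar v .
$$
Interpolation between $L^2$ and $L^6$ gives $\|\bar v-\rho_\eta*\bar v\|_{L^4}\lesssim\eta^{1/4}\|\nabla\bar v\|$. Since $L^{4/3}\subset H^{-3/4}$, we get $\|r\|_{L^{12}_hH^{-3/4}}\lesssim\eta^{1/4}K^2$. The bound \eqref{unif} is uniform in $\eta$, and Lemma \ref{stab} is uniform in $V$. So for $\eta$ small there is $v_*\in\cS_h$ with $v_*(0)=v^0$ such that
\begin{gather}
\partial_tv_*+v_*\cdot\nabla v_*-\Delta v_*+\nabla p_*+D_V(v_*)=(\bar E+v_*\times\bar B)\times\bar B,\label{vstar}\\
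\|(v_*-\bar v)\times\bar B\|_{L^1_hL^2}\le\kappa/4 .\label{err1}
\end{gather}
From now on $\eta$, $V$ and $v_*$ are fixed.

\medskip
\noindent\underline{Step 2: the wave.}
Let $a(t,x)=\zeta(t)a_0(x-te_3)$, where $a_0\in C_c^\infty(\R^3)$ and $\zeta\in C_c^\infty(0,h)$ satisfy
\begin{equation}\label{amp}
\|a_0\|\le2\sqrt m,\qquad|a_0|\le1+\|V\|_{L^\infty}^{1/2},\qquad0\le\zeta\le1,\qquad\|\zeta'\|_{L^1}\le2 .
\end{equation}
Within these constraints, we may take $a_0$ arbitrarily close to $\sqrt V$ in $L^2\cap L^\infty$, and $\zeta=1$ outside a set of arbitrarily small measure. Therefore
$$
r_0=a^2Q(v_*-e_3)-D_V(v_*)
$$
can be made arbitrarily small in $L^{12}_hL^2$.

For $\lambda\ge1$, put $\theta=\lambda(x_3-t)$, $\beta=(\cos\theta,\sin\theta,0)$ and $\beta^\perp=e_3\times\beta$. Then
$$
\curl\beta=-\lambda\beta,\qquad\curl\beta^\perp=-\lambda\beta^\perp,\qquad\partial_3\beta=-\partial_t\beta=\lambda\beta^\perp .
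$$
Define
$$
A=\lambda^{-2}\curl(a\beta),\qquad E_\lambda=-\partial_tA,\qquad B_\lambda=\curl A .
$$
These fields vanish near $t=0$. Since $\div A=0$, they satisfy, with $\Box=\partial_t^2-\Delta$,
\begin{equation}\label{wave}
\partial_tE_\lambda-\curl B_\lambda=-\Box A,\qquad\partial_tB_\lambda+\curl E_\lambda=0,\qquad\div B_\lambda=0 .
\end{equation}
We have $\Box(a\beta)=(\Box a)\beta-2\lambda(\partial_ta+\partial_3a)\beta^\perp$. Hence, for fixed $a$, and with errors measured in $L^\infty_h(L^2\cap L^\infty)$,
\begin{gather*}
B_\lambda=a\beta+O(\lambda^{-1}),\qquad E_\lambda=-a\beta^\perp+O(\lambda^{-1}),\\
\Box A=2\zeta'(t)\,a_0(x-te_3)\,\beta^\perp+O(\lambda^{-1}).
\end{gather*}
In particular, by \eqref{amp},
\begin{equation}\label{err2}
\|\Box A\|_{L^1_hL^2}\le8\sqrt m+O(\lambda^{-1})\le\kappa/4+O(\lambda^{-1}).
\end{equation}

If $g\in C([0,h];L^2)$ and $k\ne0$, then $ge^{ik\theta}\to0$ in $L^{12}_hH^{-3/4}$ as $\lambda\to\infty$, by dominated convergence. Thus
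\begin{equation}\label{err3}
E_\lambda+v_*\times B_\lambda=a\,(v_*-e_3)\times\beta+O(\lambda^{-1})\longrightarrow0\quad\hbox{in }L^{12}_hH^{-3/4},
\end{equation}
where the error is now measured in $L^\infty_hL^2$. Set
$$
E=\bar E+E_\lambda,\qquad B=\bar B+B_\lambda .
$$
For $w\in\R^3$, the vector $(w\times\beta)\times\beta=(w\cdot\beta)\beta-w$ is a trigonometric polynomial in $\theta$ with mean $-Qw$. The terms of the Lorentz force that are linear in $\beta$ have mean zero. Consequently, in $L^{12}_hH^{-3/4}$,
$$
(E+v_*\times B)\times B=(\bar E+v_*\times\bar B)\times\bar B-a^2Q(v_*-e_3)+o(1).
$$

\medskip
\noindent\underline{Step 3: the exact solution.}
By the last identity and \eqref{vstar}, the field $v_*$ solves
\begin{equation}\label{exact}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla p=(E+v\times B)\times B
\end{equation}
up to the error $r_0+o(1)$. We apply Lemma \ref{stab} again, this time with zero drag, $Mw=-(w\times B)\times B$ and $f=E\times B$. For each $a$, and for $\lambda$ large, we have $\|B\|_{L^\infty}\le\|\bar B\|_{L^\infty}+2+\|V\|_{L^\infty}^{1/2}$. So the constant in the lemma does not depend on $a$ or $\lambda$. Choose $a$ so that $r_0$ is small enough. Then, for all large $\lambda$, equation \eqref{exact} has a solution $v\in\cS_h$ with $v(0)=v^0$ and
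\begin{equation}\label{err4}
\|(v-v_*)\times B\|_{L^1_hL^2}\le\kappa/4 .
\end{equation}
The fields $E$, $B$ and the datum $v^0$ are regular, and $v\in L^2_hL^\infty$. The usual $H^k$ energy estimates show that $v$ is regular.

Let $j=E+v\times B$. By \eqref{reg} and \eqref{wave}, $(v,E,B)$ solves \eqref{NSM} with the current \eqref{Jstep}, where
$$
R=\Box A-P_N(j-\bar j).
$$
This field is regular, and
$$
j-\bar j=(v_*-\bar v)\times\bar B+(v-v_*)\times B+(E_\lambda+v_*\times B_\lambda).
$$
Since $P_N$ maps $H^{-3/4}$ into $L^2$, the estimates \eqref{err1}, \eqref{err2}, \eqref{err3} and \eqref{err4} give $\|R\|_{L^1_hL^2}\le\frac34\kappa+o(1)$. It remains to take $\lambda$ large.
\end{proof}

For rough data we use the following consequence.

\begin{lemm}\label{rough}
For every $\Gamma^0\in\cX$, there is a Leray solution on $[0,h]$ with data $\Gamma^0$ whose current is given by \eqref{Jstep} with $R=0$.
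\end{lemm}

\begin{proof}
Apply Proposition \ref{step} to regular data $\Gamma^0_n\to\Gamma^0$, with $\kappa=1/n$. The solutions satisfy
\begin{multline}\label{en}
\cE_n(t)+\int_0^t\big(\|\nabla v_n\|^2+\|j_n\|^2\big)\\
=\cE_n(0)-\int_0^t\langle J^0+R_n,E_n\rangle+\int_0^t\langle j_n,(1-P_N)E_n\rangle,
\end{multline}
and Gronwall's lemma bounds the left-hand side uniformly in $n$.

Write $F_n=F_n'+F_n''$, where $F_n'$ solves Maxwell's equations with data $F_n(0)$ and source $J^0+R_n$, and $F_n''$ has zero data and source $P_Nj_n$. The sequence $F_n'$ converges in $C([0,h];L^2)$, and so does $(1-P_N)F_n=(1-P_N)F_n'$. The sequence $F_n''$ is bounded in $H^1(0,h;H^1)$. Moreover, $\partial_tv_n$ is bounded in $L^2_hH^{-2}$. After extraction, $F_n$ therefore converges in $C([0,h];L^2_{\rm loc})$, $v_n$ converges in $C_w([0,h];L^2)$ and in $L^2_hL^2_{\rm loc}$, and $\nabla v_n$ and $j_n$ converge weakly in $L^2_hL^2$. This allows us to pass to the limit in $v_n\otimes v_n$, $v_n\times B_n$, $j_n\times B_n$ and in the right-hand side of \eqref{en}. Lower semicontinuity gives \eqref{energy} for every $t$.
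\end{proof}

\subsection{Global solutions: proof of (ii)}
By density we may assume that $J^0\in C_c^\infty$. Let $h,\kappa\in(0,1]$. For $i\ge0$, set $I_i=[ih,(i+1)h]$ and $\kappa_i=2^{-i-1}\kappa$.

Suppose that the solution has been constructed up to time $ih$. Choose a power of two $N_i\ge1$ so large that
\begin{equation}\label{N1}
\|(1-P_{N_i})F(ih)\|+\|(1-P_{N_i})J^0\|_{L^1(I_i;L^2)}\le\kappa_i
\end{equation}
and, if $i\ge1$,
\begin{equation}\label{N2}
N_i>N_{i-1},\qquad\|(1-P_{N_i})j\|_{L^1(I_{i-1};L^2)}\le\kappa_{i-1}.
\end{equation}
We extend the solution to $I_i$ by Proposition \ref{step} if $\Gamma^0$ is regular, and by Lemma \ref{rough} otherwise. In both cases
$$
J=J^0-(1-P_{N_i})j+R\quad\hbox{on }I_i,\qquad\|R\|_{L^1(I_i;L^2)}\le\kappa_i .
$$
This defines a solution on $\R^+$, and adding the energy inequalities of the successive steps gives \eqref{energy}. In the first case the solution is regular and $J\in L^\infty_{\rm loc}(\R^+;H^k)$ for all $k$. It remains to estimate $J-J^0$.

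On $I_i$, the field $(1-P_{N_i})F$ solves Maxwell's equations with source $(1-P_{N_i})(J^0+R)$. By \eqref{N1}, its $L^2$ norm is at most $2\kappa_i$. Hence
$$
-\langle J,E\rangle\le\|J^0+R\|\sqrt{2\cE}+\tfrac12\|j\|^2+2\kappa_i^2\qquad\hbox{on }I_i .
$$
Inserting this in \eqref{energy}, we obtain
$$
\sup_{t\ge0}\cE(t)+\int_0^\infty\|j\|^2\,dt\le C_*,
$$
where $C_*$ depends only on $\|\Gamma^0\|$ and $\|J^0\|_{L^1(\R^+;L^2)}$.

Now decompose $J-J^0=J'+J''$, with
$$
J'=-\sum_i\mathbf 1_{I_i}\,(P_{N_{i+1}}-P_{N_i})j,\qquad
J''=R-\sum_i\mathbf 1_{I_i}\,(1-P_{N_{i+1}})j .
$$
By \eqref{N2}, $\|J''\|_{\cJ}\le\|J''\|_{L^1(\R^+;L^2)}\le2\kappa$. Each block $\Delta_qJ'$ is either zero or equal to $-\mathbf 1_{I_i}\Delta_qj$ for a single index $i$. The Cauchy-Schwarz inequality in time therefore gives
$$
\|J'\|_{\cJ}^2\le h\sum_q\int_0^\infty\|\Delta_qj\|^2\,dt\le C_*h .
$$
Thus $\|J-J^0\|_{\cJ}\le\sqrt{C_*h}+2\kappa$, which is at most $\varepsilon$ if $h$ and $\kappa$ are small. \qed

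\subsection{Generic wellposedness: proof of (i)}
We use a category argument of the kind introduced by Orlicz \cite{Orlicz} for ordinary differential equations. Let $\mathcal R\subset\cX\times\cJ$ be the set of pairs that admit a global regular solution. Regular data are dense in $\cX$, so $\mathcal R$ is dense by (ii).

Fix $n\ge1$. By Proposition \ref{ws}, each point of $\mathcal R$ is the center of an open ball with the following property: every global Leray solution whose datum and current lie in this ball is within $1/n$ of the regular solution, for the distance $d_n$. Let $\mathcal U_n$ be the union of these balls, and set
$$
\cG=\bigcap_{n\ge1}\mathcal U_n .
$$
This is a $G_\delta$ set that contains $\mathcal R$, so it is dense. If $\Gamma^0$ is regular, its section $\{J:(\Gamma^0,J)\in\cG\}$ is a $G_\delta$ subset of $\cJ$, and it is dense by (ii).

Let $(\Gamma^0,J)\in\cG$, and let $\Gamma_k$ be any sequence of global Leray solutions whose data and currents $(\Gamma^0_k,J_k)$ converge to $(\Gamma^0,J)$. For each $n$, these pairs eventually lie in one and the same ball of $\mathcal U_n$. Hence $d_n(\Gamma_k,\Gamma_l)\le2/n$ for $k$ and $l$ large, and
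\begin{equation}\label{cauchy}
(\Gamma_k)\hbox{ is a Cauchy sequence for every }d_T .
\end{equation}

Take first a sequence of regular solutions, which is possible because $\mathcal R$ is dense. Its limit $\Gamma$ belongs to $C(\R^+;L^2)$. The products $v_k\otimes v_k$, $v_k\times B_k$ and $j_k\times B_k$ converge in $L^2_TL^1$, so $\Gamma$ solves \eqref{NSM}. By Lemma \ref{maxwell}, $E_k\to E$ in $\tilde L^\infty_TL^2$. Every term of the energy equality therefore converges, and $\Gamma$ is a Leray solution that satisfies \eqref{energy} with equality.

Next, interlace this sequence with an arbitrary sequence of the kind considered above. By \eqref{cauchy}, the latter also converges to $\Gamma$. This is the stability statement, and the case of a constant sequence is uniqueness. \qed

\section{Appendix: Proofs of Lemmas \ref{filters}, \ref{stab} and Proposition \ref{ws}}

\noindent\underline{Proof of Lemma \ref{filters}.}
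Estimate \eqref{f1} follows from Young's inequality, since $\|k_\sigma\|_{L^1}=1$, $\|k_\sigma\|_{L^2}=(2\sigma)^{-1/2}$ and $h\le1$.

Let $\phi=(g-c)\mathbf 1_{(0,h)}$. On $(0,h)$ we have $g_\sigma=c+k_\sigma*\phi$ and $g^\sigma=\phi-k_\sigma*\phi$. From $\hat k_\sigma(\xi)=(1+i\sigma\xi)^{-1}$ one checks that
$$
g^\tau=g^\sigma-\Big(1-\frac\tau\sigma\Big)k_\tau*g^\sigma,\qquad g_\sigma-g_{2\sigma}=\frac12\,k_\sigma*g^{2\sigma}.
$$
At time $t$, these convolutions involve only the interval $(0,t)$. Young's inequality then gives \eqref{f2} and \eqref{f3}. Finally, the change of variable $s=1/\sigma$ and Hilbert's integral inequality yield
\begin{align*}
\int_0^\infty\|k_\sigma*\phi\|_{L^\infty}^2\,d\sigma
&\lesssim\int_0^\infty\Big(\int_\R\frac{|\hat\phi(\xi)|}{1+\sigma|\xi|}\,d\xi\Big)^2d\sigma\\
&=\int_0^\infty\Big(\int_\R\frac{|\hat\phi(\xi)|}{s+|\xi|}\,d\xi\Big)^2ds\lesssim\|\phi\|_{L^2}^2,
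\end{align*}
and \eqref{f4} follows. \qed

\bigskip
\noindent\underline{Proof of Lemma \ref{stab}.}
The operator $\Lambda=1-\Delta+\cP VQ$ is self-adjoint on the divergence free fields of $L^2$. Since $V\ge0$, it satisfies $\|\Lambda^{1/2}z\|\ge\|z\|_{H^1}$. The spectral theorem gives $\|e^{-t\Lambda}z\|\le\|z\|$ and $\|e^{-t\Lambda}z\|_{H^1}\le t^{-1/2}\|z\|$. By interpolation $\|e^{-t\Lambda}z\|_{H^{3/4}}\le t^{-3/8}\|z\|$, and by duality $\|e^{-t\Lambda}\cP g\|\le t^{-3/8}\|g\|_{H^{-3/4}}$. Hence
\begin{equation}\label{semi}
\|e^{-t\Lambda}\cP g\|_{H^1}\lesssim t^{-7/8}\|g\|_{H^{-3/4}},
\end{equation}
with a constant that does not depend on $V$.

As $V$ and $M$ are bounded, the classical local theory provides a strong solution $v$ with $v(0)=\bar v(0)$, which can be continued as long as its $H^1$ norm stays bounded. Let $z=v-\bar v$, and write all fields in the moving frame $y=x-te_3$. Then $z(0)=0$ and $\partial_tz+\Lambda z=\cP g$, where
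$$
g=z+\partial_3z-Mz-z\cdot\nabla z-z\cdot\nabla\bar v-\bar v\cdot\nabla z-r .
$$
We have $\|w\cdot\nabla w'\|_{H^{-3/4}}\lesssim\|w\|_{L^4}\|\nabla w'\|\lesssim\|w\|_{H^1}\|w'\|_{H^1}$. So, as long as $\psi(t)=\|z(t)\|_{H^1}$ does not exceed $1$,
$$
\|g\|_{H^{-3/4}}\lesssim\big(K+\|\bar v\|_{H^1}\big)\psi+\|r\|_{H^{-3/4}} .
$$
The kernel $t^{-7/8}$ belongs to $L^{12/11}(0,1)$. Duhamel's formula, \eqref{semi} and H\"older's inequality therefore give
$$
\psi(t)\lesssim K\|\psi\|_{L^{24}(0,t)}+\|r\|_{L^{12}_hH^{-3/4}} .
$$
Raising this to the power $24$ and applying Gronwall's lemma, we get $\psi(t)\le C_K\|r\|_{L^{12}_hH^{-3/4}}\le\frac12$. By continuity, $\psi$ never reaches $1$, and $v$ exists on $[0,h]$. \qed

\bigskip
\noindent\underline{Proof of Proposition \ref{ws}.}
Set $w=v'-v$, $\tilde j=j'-j$ and $(\tilde E,\tilde B)=F'-F$. Subtracting the identity of Lemma \ref{maxwell} from \eqref{energy}, we find
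$$
\tfrac12\|v'(t)\|^2+\int_0^t\|\nabla v'\|^2\le\tfrac12\|v'(0)\|^2+\int_0^t\!\!\int(j'\times B')\cdot v' .
$$
The last integrand equals $j'\cdot(E'-j')$, so it is integrable. The regular field $v$ satisfies the corresponding equality. It belongs to $C^1([0,T];H^k)$ for every $k$, so it is an admissible test function in the equation for $v'$. Combining these three relations gives
\begin{multline}\label{rel1}
\tfrac12\|w(t)\|^2+\int_0^t\|\nabla w\|^2\le\tfrac12\|w(0)\|^2-\int_0^t\langle w\cdot\nabla v,w\rangle\\
+\int_0^t\!\!\int(j'\times B'-j\times B)\cdot w .
\end{multline}
By Ohm's law, $w\times B'=\tilde j-\tilde E-v\times\tilde B$. Therefore, pointwise,
$$
(j'\times B'-j\times B)\cdot w=-|\tilde j|^2+\tilde j\cdot\tilde E+\tilde j\cdot(v\times\tilde B)+(j\times\tilde B)\cdot w .
$$

Let $Z=(Z_E,Z_B)$ solve Maxwell's equations with zero data and source $J'-J$, so that $\|Z(t)\|\le\|J'-J\|_{\cJ}$. The field $H=F'-F-Z$ has source $\tilde j$, and hence
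\begin{equation}\label{rel2}
\tfrac12\|H(t)\|^2=\tfrac12\|H(0)\|^2-\int_0^t\langle\tilde j,\tilde E-Z_E\rangle .
\end{equation}
When \eqref{rel1} and \eqref{rel2} are added, the terms $\tilde j\cdot\tilde E$ cancel. The functions $v$, $\nabla v$ and $j$ are bounded, and $\|\tilde B\|\le\|H\|+\|Z\|$. By Young's inequality,
\begin{multline*}
\|w(t)\|^2+\|H(t)\|^2+\int_0^t\big(\|\nabla w\|^2+\|\tilde j\|^2\big)\\
\le\|\Gamma'(0)-\Gamma(0)\|^2+C\int_0^t\big(\|w\|^2+\|H\|^2+\|Z\|^2\big).
\end{multline*}
Gronwall's lemma completes the proof. \qed

\end{document}
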